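# Common and Sidorenko equations beyond coprime coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Versteegen classified the common and Sidorenko linear equations over a finite Abelian group $G$ when every coefficient is coprime to $|G|$. We show that his classification of Sidorenko equations, and of common equations of even length, holds whenever each prime divisor of $|G|$ divides fewer than a third of the coefficients. The constant $1/3$ is best possible. Beyond it new examples appear, governed by a linear program. Using this program, we classify all common equations over every finite Abelian $p$-group, and over every finite Abelian group when just two coefficients are coprime to $|G|$. We also classify the locally common and locally Sidorenko equations over all finite Abelian groups.

## 1. Introduction

Throughout, $G$ is a nontrivial finite Abelian group of exponent $m$, and $L=(a_1,\dots,a_d)\in\mathbb Z^d$ with $d\ge2$. For $f:G\to\mathbb R$ put
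$$t(f)=\mathbb E_{a_1x_1+\dots+a_dx_d=0}\,f(x_1)\cdots f(x_d).$$
Following [V], we call $L$

- *fully Sidorenko* in $G$ if $t(f)\ge(\mathbb Ef)^d$ for all $f:G\to[0,1]$;
- *fully common* in $G$ if $t(f)+t(1-f)\ge2^{1-d}$ for all $f:G\to[0,1]$.

We drop the word "fully" when $f$ is restricted to indicator functions. By convexity, the first property implies the second. Norms on $G$ refer to the uniform probability measure.

As in [V], we assume that $L$ has full rank, that is, $\gcd(a_1,\dots,a_d,m)=1$. For the two properties above this loses nothing. If $L=hL'$, then $t(f)$ equals the corresponding average for $L'$ on $G/\{x:hx=0\}$, applied to the coset averages of $f$.

Let $k_q$ be the number of coefficients not divisible by $q$. Call $q$ **cancelling** if these $k_q$ coefficients can be split into pairs whose sums are divisible by $q$. Every divisor of a cancelling integer is cancelling.

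### Previous results

**Theorem (Versteegen [V]).** *Suppose that all coefficients are coprime to $|G|$. Then $L$ is fully Sidorenko if and only if $m$ is cancelling. It is fully common if and only if $m$ is cancelling or $d$ is odd.*

The positive statements go back to Saad and Wolf [SW] and to Cameron, Cilleruelo and Serra [CCS]. Fox, Pham and Zhao [FPZ] had earlier settled vector spaces over finite fields, zero coefficients included.

Other work treats systems over finite fields [KLM, A1, A2, DLZ], or more colours under the same coprimality hypothesis [W]. Costello and Elvin [CE] showed that certain three-variable equations are uncommon in cyclic groups when coprimality fails.

To my knowledge, Versteegen's theorem is still the best classification for general Abelian groups. He raised the problem of weakening its hypothesis, and expected that any answer would need many case distinctions on the decomposition of $G$.

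### New results

**Theorem 1.** *Suppose that one of the following holds:*

*(a) each prime divisor of $|G|$ divides fewer than $d/3$ of the coefficients;*

*(b) more than $d/2$ of the coefficients are coprime to $|G|$.*

*Then $L$ is fully Sidorenko if and only if $m$ is cancelling. If $k_m$ is even, then $L$ is fully common if and only if $m$ is cancelling.*

*Both conclusions become false if "fewer than" is replaced by "at most" in (a), or "more than" by "at least" in (b).*

To go past these thresholds we introduce a linear program. Let $q\mid m$ be non-cancelling. We use vectors indexed by the classes $[r]=\{r,-r\}$ with $r\in\mathbb Z_q\setminus\{0\}$. For $c\in\mathbb Z_q$, define
$$v_c([r])=\#\{i: ca_i\equiv\pm r \pmod q\}.$$
By full rank, $v_c\ne0$ when $c\neq0$. Let $B_q$ be the set of nonzero $c\in\mathbb Z_q$ whose additive order is cancelling, and put
$$\rho(q)=\max\Big\{\sum_{c\in B_q}\lambda_c:\ \lambda_c\ge0,\ \ \sum_{c\in B_q}\lambda_cv_c\le v_1\Big\}.$$
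The vector inequality is coordinatewise, and $\rho(q)=0$ if $B_q$ is empty. Consider two conditions.

> **(S)** Every non-cancelling $q\mid m$ has $\rho(q)\ge1$.
>
> **(C)** Every non-cancelling $q\mid m$ has $\rho(q)\ge1$ if $k_q$ is even, and $\rho(q)\ge\frac12$ if $k_q$ is odd and less than $d$.

Both depend on $G$ only through its exponent.

**Theorem 2.** *Suppose that $G$ is a $p$-group, or that at least two coefficients are coprime to $|G|$. Then $L$ is fully common if and only if (C) holds. Moreover, (S) holds if and only if $t(f)\ge(\mathbb Ef)^d$ for all $f:G\to[0,1]$ with $\mathbb Ef\ge\frac12$.*

For arbitrary $G$ and $L$ the conditions remain necessary, and they decide the local problems exactly.

**Theorem 3.** *There are constants $\varepsilon_d>0$, and $\delta=\delta(d,\varepsilon)>0$ for each $\varepsilon>0$, such that the following hold for all $G$ and $L$. All functions $f$ take values in $[0,1]$.*

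1. *If (C) holds, then $t(f)+t(1-f)\ge2^{1-d}$ whenever $\|2f-1\|_2\le\varepsilon_d$.*
2. *If (S) holds, then $t(f)\ge\alpha^d$ whenever $\alpha=\mathbb Ef>0$ and $\|f/\alpha-1\|_2\le\varepsilon_d$.*
3. *If (C) fails, then some $f$ with $\|2f-1\|_\infty\le\varepsilon$ has $t(f)+t(1-f)\le2^{1-d}-\delta$.*
4. *If (S) fails, then some $f$ with $\mathbb Ef=\frac12$ and $\|2f-1\|_\infty\le\varepsilon$ has $t(f)\le2^{-d}-\delta$.*

Since $\delta$ is independent of the group and the coefficients, the negative results pass to sets.

**Corollary 4.** *There is $N=N(d)$ such that, if (C) fails, then $L$ is not common*

*(a) in $G^n$ for any $n\ge N$;*

*(b) in $G$ itself, provided that $|G|\ge N$ and $k_p\ge3$ for every prime $p\mid m$.*

*The same holds with (S) and "Sidorenko" in place of (C) and "common".*

When $d\ge3$, hypothesis (a) of Theorem 1 implies $k_p\ge3$. So Corollary 4 also extends the version of Versteegen's theorem for sets. Explicit special cases are given in Section 7.

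Two questions are not settled here. I do not prove that (C) suffices for full commonness when $|G|$ is not a prime power and fewer than two coefficients are coprime to $|G|$. I also do not classify the fully Sidorenko equations outside the range of Theorem 1.

## 2. The Fourier expansion

Let $\Gamma$ be the dual group of $G$, written additively, and let $\hat f(\gamma)=\mathbb E f\bar\gamma$. Full rank and orthogonality give
$$t(f)=\sum_{\gamma\in\Gamma}\prod_{i=1}^d\hat f(a_i\gamma).\tag{1}$$
For a real function $g$ and $\gamma\neq0$ of order $q$, put
$$k(\gamma)=k_q\ge1,\qquad M_\gamma=\prod_{i:\,a_i\gamma\ne0}\hat g(a_i\gamma).$$
If $q$ is cancelling, then $k(\gamma)$ is even and $M_\gamma\ge0$, since the factors come in conjugate pairs.

We treat both problems at once, writing the normalised deviation as $D=\sum_{\gamma\in\Gamma}T_\gamma$.

**The Sidorenko problem.** Write $f=\alpha(1+g)$ with $\mathbb Eg=0$, and let $D=\alpha^{-d}t(f)-1$. By (1), we can take $T_0=0$ and $T_\gamma=M_\gamma$ for $\gamma\ne0$.

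**The commonness problem.** Write $f=(1+g)/2$ and $\mu=\mathbb Eg\in[-1,1]$. Let $D=2^{d-1}(t(f)+t(1-f))-1$, and put
$$E_n=\frac{(1+\mu)^n+(1-\mu)^n}{2},\qquad O_n=\frac{(1+\mu)^n-(1-\mu)^n}{2}.$$
By (1), we can take $T_0=E_d-1\ge0$ and, for $\gamma\ne0$,
$$T_\gamma=\begin{cases}E_{d-k(\gamma)}M_\gamma&\text{if }k(\gamma)\text{ is even},\\ O_{d-k(\gamma)}M_\gamma&\text{if }k(\gamma)\text{ is odd}.\end{cases}$$

By *the criterion* we mean (S) in the first problem and (C) in the second. Call a non-cancelling $q\mid m$ **critical** if the criterion imposes a lower bound on $\rho(q)$, and write $\tau(q)\in\{1,\frac12\}$ for that bound.

A non-cancelling $q$ fails to be critical only in the commonness problem with $k_q=d$ odd. Characters of such an order contribute nothing, since $O_0=0$. Thus, in both problems,
$$D=Z+\sum_{\operatorname{ord}\gamma\text{ critical}}T_\gamma,\qquad Z=T_0+Y,\qquad Y=\sum_{\substack{\gamma\ne0\\ \operatorname{ord}\gamma\text{ cancelling}}}T_\gamma,\tag{2}$$
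and every term of $Z$ is nonnegative.

**Lemma 5.** *Let $q\mid m$ be non-cancelling.*

*(a) Every $c\in B_q$ is a non-unit, so $v_c$ vanishes on the classes of units.*

*(b) If at least $u\ge1$ coefficients are coprime to $q$, then $\rho(q)\le(k_q-u)/u$.*

*In addition:*

*(c) If the criterion holds, then $k_p\ge2$ for every prime $p\mid m$.*

*Proof.* (a) Units have additive order $q$, which is non-cancelling.

(b) Each $v_c$ with $c\in B_q$ has total mass at least $u$, all on non-unit classes. The vector $v_1$ has mass at most $k_q-u$ on those classes.

(c) Full rank gives $k_p\ge1$. If $k_p=1$, then $p$ is critical because $d\geq2$. But $B_p$ is then empty, so $\rho(p)=0$. ∎

## 3. Necessity of the criterion

We prove parts 3 and 4 of Theorem 3. Averaging over phases is the idea of [FPZ], and the use of a bounded Fourier support comes from [V]. The new step is to choose the magnitudes of the Fourier coefficients from the dual linear program.

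Suppose that $q$ is critical and $\rho(q)<\tau(q)$. By linear programming duality, there is a vector $w\ge0$ with $w\cdot v_1=\rho(q)$ and $w\cdot v_c\ge1$ for all $c\in B_q$. Adding a small constant to its entries, we may assume that all entries are positive and
$$w\cdot v_1<\tau(q),\qquad w\cdot v_c\ge1\quad(c\in B_q).\tag{3}$$

Choose $\chi\in\Gamma$ of order $q$, and let $U=\{\pm a_1,\dots,\pm a_d\}\setminus\{0\}\subseteq\mathbb Z_q$. Consider the real functions
$$g(x)=\mu+\sum_{r\in U}z_r\chi(x)^r,\qquad z_{-r}=\overline{z_r},$$
with $\mu=0$ in the Sidorenko problem.

If $M_\gamma\ne0$, then every $a_i\gamma$ lies in $\langle\chi\rangle$. By full rank, so does $\gamma$. Hence $\gamma=c\chi$ with $c$ in
$$X=\{c\in\mathbb Z_q\setminus\{0\}: ca_i\in U\cup\{0\}\text{ for all }i\}.$$
Note that $1\in X$.

Let $\Omega$ be the compact group of tuples $(\omega_r)_{r\in U\cup\{0\}}$ of unit complex numbers with $\omega_{-r}=\overline{\omega_r}$. In particular, $\omega_r=\pm1$ when $2r=0$. For $\omega\in\Omega$ and small $s>0$, take
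$$z_r=s^{w([r])}\omega_r.$$
In the commonness problem, also take $\mu=s^{1/2}\omega_0$.

As $s\to0$, we have $Z=O(s)$ by (3). If $c\in X$ has critical additive order $q_c$, then
$$T_{c\chi}=(K_c+O(s))\,s^{h_c}\,\psi_c(\omega),$$
where
$$h_c=w\cdot v_c+1-\tau(q_c),\qquad \psi_c(\omega)=\omega_0^{\,2-2\tau(q_c)}\prod_{i:\,ca_i\ne0}\omega_{ca_i}.$$
Here $K_c=1$ if $\tau(q_c)=1$, and $K_c=d-k_{q_c}>0$ if $\tau(q_c)=\frac12$.

Each such $\psi_c$ is a nontrivial character of $\Omega$. Indeed, suppose it were trivial. Then each $r$ with $2r\ne0$ would occur among the $ca_i$ as often as $-r$, and an element of order two would occur an even number of times. This would make $q_c$ cancelling.

Let $h$ be the least of the numbers $h_c$. By (3), $h\le h_1<1$. So (2) gives
$$\lim_{s\to0}s^{-h}D=\Psi(\omega):=\sum_{c:\,h_c=h}K_c\psi_c(\omega).$$
The continuous function $\Psi$ is real, being a limit of real functions. It has Haar mean zero and is positive at the identity. It is therefore negative somewhere. Consequently $D<0$ at points $(\mu,z)$ arbitrarily close to the origin.

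It remains to make the gap uniform. As a polynomial in $(\mu,z)$, the deviation $D$ is determined by the following data:

- the integer $d$ and the choice of problem;
- the set $U$, with its involution $r\mapsto-r$;
- the set of words $(ca_1,\dots,ca_d)\in(U\cup\{0\})^d$ for $c\in X$. Distinct $c$ give distinct words, by full rank.

Since $|U|\le2d$, only finitely many polynomials arise for a given $d$, up to renaming variables. For each of them, fix a point with $D<0$ and $|\mu|+\sum_r|z_r|\le\min(\varepsilon,1)$. Let $\delta$ be $2^{-d}$ times the least of the resulting values of $|D|$. Then $f=(1+g)/2$ has the required properties. ∎

## 4. Proof of Theorem 2

We use the convention $0^0=1$. In both problems,
$$(2T_0)^{1-\tau}\,Y^\tau\le T_0+Y=Z\qquad\text{for }\tau\in\{1,\tfrac12\}.\tag{4}$$

**Lemma 6.** *Let $\gamma$ have critical order $q$, and write $\tau=\tau(q)$. Suppose that $\lambda_c\ge0$ for $c\in B_q$, that $\sum\lambda_c=\tau$, and that $e=v_1-\sum\lambda_cv_c\ge0$. Then*
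$$|T_\gamma|\le(2T_0)^{1-\tau}\prod_{c\in B_q}T_{c\gamma}^{\lambda_c}\ \prod_{[r]}|\hat g(r\gamma)|^{e([r])}.$$

*Proof.* For $c\neq0$ we have $|M_{c\gamma}|=\prod_{[r]}|\hat g(r\gamma)|^{v_c([r])}$. Therefore
$$|M_\gamma|=\prod_{c\in B_q}M_{c\gamma}^{\lambda_c}\ \prod_{[r]}|\hat g(r\gamma)|^{e([r])}.\tag{5}$$
This settles the Sidorenko problem.

For the commonness problem, put $n=d-k(\gamma)\le d-1$. The binomial expansion shows that $E_j\ge1$ and $E_{j+1}\ge E_j+j\mu^2$ for all $j\ge0$. Since $k(c\gamma)\le k(\gamma)$, it follows that
$$E_nM_{c\gamma}\le T_{c\gamma}\qquad(c\in B_q).\tag{6}$$

If $k(\gamma)$ is even, then $\tau=1$. Multiplying (5) by $E_n$ and using (6) proves the claim.

If $k(\gamma)$ is odd, then $\tau=\frac12$. We have $E_n^2-O_n^2=(1-\mu^2)^n\ge1-n\mu^2$, so
$$\begin{aligned}O_n^2&\le(E_n+1)(E_n-1)+n\mu^2\\&\le2E_n(E_n-1+n\mu^2)\le2E_n(E_{n+1}-1)\le2E_nT_0.\end{aligned}$$
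Thus $|T_\gamma|\le(2T_0)^{1/2}E_n^{1/2}|M_\gamma|$, and the claim again follows from (5) and (6). ∎

*Proof of Theorem 2.* Necessity was proved in Section 3, so suppose that the criterion holds. If $G$ is a $p$-group, Lemma 5(c) provides two coefficients coprime to $|G|$. In either case, we may therefore assume that $a_1$ and $a_2$ are coprime to $m$.

In both problems $\|g\|_2\le1$. For commonness this holds because $|g|\le1$. In the Sidorenko problem, $\alpha\ge\frac12$ gives
$$\|g\|_2^2=\alpha^{-2}\,\mathbb Ef^2-1\le\alpha^{-1}-1\le1.$$
In particular, $|\hat g|\le1$.

Let $\gamma$ have critical order $q$. Since $\rho(q)\ge\tau(q)$, scaling an optimal solution gives $\lambda$ as in Lemma 6. By Lemma 5(a), $e$ agrees with $v_1$ on the classes of units. Hence the last product in Lemma 6 is at most $|\hat g(a_1\gamma)|\,|\hat g(a_2\gamma)|$.

Each $T_{c\gamma}$ with $c\in B_q$ is at most $Y$, so (4) gives
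$$|T_\gamma|\le Z\,|\hat g(a_1\gamma)|\,|\hat g(a_2\gamma)|.$$
Multiplication by $a_1$ or by $a_2$ permutes $\Gamma$. By (2), Cauchy–Schwarz and Parseval,
$$D\ge Z\,(1-\|g\|_2^2)\ge0.\qquad∎$$

## 5. Completion of the proof of Theorem 3

In general there may be no coefficient coprime to $|G|$. We replace Cauchy–Schwarz by a variant of Finner's inequality [F], proved by the usual entropy argument of Shearer.

**Lemma 7.** *Let $H$ be a finite Abelian group. Let $n_1,\dots,n_l\in\mathbb Z$ and $\theta_1,\dots,\theta_l\ge0$ satisfy $\sum_{j:\,p\nmid n_j}\theta_j\ge1$ for every prime $p$ dividing $|H|$. Then for all $F_j:H\to[0,\infty)$,*
$$\sum_{\gamma\in H}\prod_jF_j(n_j\gamma)^{\theta_j}\le\prod_j\Big(\sum_{\gamma\in H}F_j(\gamma)\Big)^{\theta_j}.$$

*Proof.* Discard the indices with $\theta_j=0$, and assume that the left side $W$ is positive. Let $\xi\in H$ be random, with probabilities proportional to the summands. Write $\xi_p$ for its Sylow components and $\mathrm{Ent}$ for Shannon entropy.

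The element $n_j\xi$ determines $\xi_p$ whenever $p\nmid n_j$. By the chain rule, and because conditioning cannot increase entropy,
$$\mathrm{Ent}(n_j\xi)\ge\sum_{p\nmid n_j}\mathrm{Ent}\big(\xi_p\mid(\xi_{p'})_{p'<p}\big).$$
Hence $\mathrm{Ent}(\xi)\le\sum_j\theta_j\mathrm{Ent}(n_j\xi)$, and
$$\log W=\mathrm{Ent}(\xi)+\sum_j\theta_j\,\mathbb E\log F_j(n_j\xi)\le\sum_j\theta_j\big(\mathrm{Ent}(n_j\xi)+\mathbb E\log F_j(n_j\xi)\big).$$
By Jensen's inequality, the $j$th bracket is at most $\log\sum_\gamma F_j(\gamma)$. ∎

*Proof of parts 1 and 2 of Theorem 3.* Assume the criterion. We first sort the critical moduli into a number of types bounded in terms of $d$.

Choose integers $b_i$ with $\sum b_ia_i\equiv1\pmod m$. Put $a_0=0$, $a_{-j}=-a_j$ and $J=\{-d,\dots,d\}$. For $\sigma\in J^d$, define the integer
$$c_\sigma=\sum_{i=1}^db_ia_{\sigma(i)}.$$
The *type* of a critical modulus $q$ consists of two sets:

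- the set of $(i,j)\in J^2$ with $a_i\equiv a_j\pmod q$;
- the set $\Sigma$ of $\sigma\in J^d$ such that $c_\sigma\bmod q$ lies in $B_q$ and $c_\sigma a_i\equiv a_{\sigma(i)}\pmod q$ for $1\le i\le d$.

The type determines $k_q$, and hence $\tau=\tau(q)$. It also determines the set $I\subseteq\{1,\dots,d\}$ of least indices representing the distinct nonzero classes $[a_j]$.

Suppose that $\lambda_c>0$ in a feasible solution of the program for $\rho(q)$. Then $v_c$ is supported within the support of $v_1$. So there is $\sigma$ with $ca_i\equiv a_{\sigma(i)}\pmod q$ for all $i$. Multiplying by $b_i$ and summing gives $c\equiv c_\sigma$, so $\sigma\in\Sigma$.

Write $\mathbf 1_{[r]}$ for the coordinate vectors, with $\mathbf 1_{[0]}=0$. The criterion now provides $\lambda_\sigma\ge0$ and $e_j\ge0$ with $\sum_{\sigma\in\Sigma}\lambda_\sigma=\tau$ and
$$\sum_{i=1}^d\mathbf 1_{[a_i]}=\sum_{\sigma\in\Sigma}\lambda_\sigma\sum_{i=1}^d\mathbf 1_{[a_{\sigma(i)}]}+\sum_{j\in I}e_j\mathbf 1_{[a_j]}.\tag{7}$$
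This linear system depends only on the type. For each type, fix one solution, independently of $G$, $L$ and $q$. Put $|e|=\sum_je_j$.

Fix a type. Let $p$ be a prime dividing some modulus $q$ of that type, and put
$$\Lambda_p=\sum_{\sigma:\,p\nmid c_\sigma}\lambda_\sigma\le1.$$
The inner sum in (7) is $v_{c_\sigma}$. Summing (7) over the classes not divisible by $p$ therefore gives
$$\sum_{j\in I:\,p\nmid a_j}e_j=k_p(1-\Lambda_p).\tag{8}$$

This has two consequences. First, $|e|>0$. Indeed, take $\sigma$ with $\lambda_\sigma>0$. By Lemma 5(a), some prime $p$ divides both $c_\sigma$ and $q$, and for this prime $\Lambda_p<1$.

Second, since $k_p\ge2$ by Lemma 5(c),
$$\Lambda_p+\sum_{j\in I:\,p\nmid a_j}\frac{e_j}2\ge1.\tag{9}$$

Let $H$ be the sum of the Sylow $p$-subgroups of $\Gamma$, over the primes $p$ dividing a modulus of this type. Let $F(\gamma)=T_\gamma$ if $\gamma$ is nonzero and of cancelling order, and $F(\gamma)=0$ otherwise. We apply Lemma 6, then Lemma 7 (whose hypothesis is (9)), and then (4):
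$$\begin{aligned}\sum_{\operatorname{ord}\gamma\text{ of this type}}|T_\gamma|&\le(2T_0)^{1-\tau}\sum_{\gamma\in H}\prod_{\sigma\in\Sigma}F(c_\sigma\gamma)^{\lambda_\sigma}\prod_{j\in I}\big(|\hat g(a_j\gamma)|^2\big)^{e_j/2}\\&\le(2T_0)^{1-\tau}\,Y^\tau\,\|g\|_2^{|e|}\le Z\,\|g\|_2^{|e|}.\end{aligned}$$

For a given $d$ there are finitely many types, and each has $|e|>0$. Choose $\varepsilon_d>0$ such that $\sum_{\text{types}}\varepsilon_d^{|e|}\le1$ in both problems. Then (2) gives $D\ge0$ whenever $\|g\|_2\le\varepsilon_d$. ∎

## 6. Proof of Theorem 1

The constant $1/3$ comes from a multiplicative random walk.

**Lemma 8.** *If $q\mid m$ is non-cancelling and $\rho(q)\ge1$, then some prime divisor of $q$ divides at least $d/3$ of the coefficients.*

*Proof.* Let $\kappa$ be the minimum of $k_\ell$ over primes $\ell\mid q$. We must show that $\kappa\le2d/3$.

Take a probability distribution $\lambda$ on $B_q$ with $\sum\lambda_cv_c\le v_1$. Choose the prime $p\mid q$ that maximises $\eta=\lambda\{c:p\mid c\}$. By Lemma 5(a), $\eta>0$. For $b\in\mathbb Z_q$, put
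$$\Phi(b)=\#\{i: ba_i\in p\mathbb Z_q\setminus\{0\}\}.$$
The number $\Phi(bc)$ is the mass of $v_c$ on the classes $[r]$ with $br\in p\mathbb Z_q\setminus\{0\}$. Hence
$$\sum_c\lambda_c\Phi(bc)\le\Phi(b).\tag{10}$$
Also, if $b\in p\mathbb Z_q\setminus\{0\}$, then $\Phi(b)=k_{\operatorname{ord}b}\ge\kappa$.

Let $c_1,c_2,\dots$ be independent with law $\lambda$, and let $P_n=c_1\cdots c_n$, with $P_0=1$. Let $\nu$ be the first index with $p\mid c_\nu$, which is almost surely finite. By (10), $\Phi(P_n)$ is a bounded supermartingale. Optional stopping gives
$$\Phi(1)\ge\mathbb E\,\Phi(P_\nu)\ge\kappa\,\Pr(P_\nu\ne0).$$

For each $c\in B_q$ divisible by $p$, choose a prime $\ell_c$ dividing the additive order of $c$. If $c_\nu=c$ and no earlier $c_j$ is divisible by $\ell_c$, then $P_\nu\ne0$. Put
$$\eta_c=\lambda\{c':p\mid c'\text{ or }\ell_c\mid c'\}.$$
The choice of $p$ gives $\eta\le\eta_c\le2\eta$. Therefore
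$$\Pr(P_\nu\ne0)\ge\sum_{c:\,p\mid c}\lambda_c\sum_{n\ge0}(1-\eta_c)^n=\sum_{c:\,p\mid c}\frac{\lambda_c}{\eta_c}\ge\frac12.$$
Thus $\kappa/2\le\Phi(1)\le d-k_p\le d-\kappa$, which gives $\kappa\le2d/3$. ∎

*Proof of Theorem 1.* If $m$ is cancelling, then every $M_\gamma$ is nonnegative. So $L$ is fully Sidorenko, and hence fully common.

Otherwise $\rho(m)<1$, by Lemma 8 in case (a) and by Lemma 5(b) in case (b). Thus (S) fails, and (C) fails if $k_m$ is even. Theorem 3 now gives both equivalences.

*Sharpness of (a).* Let $G=G_2\times G_3$ be any group of exponent $6$. Let $L_n$ consist of $n$ copies of each of $1,2,3$. Each of the primes $2$ and $3$ divides exactly a third of the coefficients. The modulus $6$ is not cancelling, because no coefficient is $-1$ modulo $6$. Nevertheless, $L_n$ is fully Sidorenko, as we now show.

The solutions of $x+2y+3z=0$ are $x=(u,v)$, $y=(u',v)$, $z=(u,v')$. Put $f_2(u)=\mathbb E_vf(u,v)$ and $f_3(v)=\mathbb E_uf(u,v)$. Then $t_{L_1}(f)=\mathbb E\,ff_2f_3$. For $f>0$, Hölder's inequality gives
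$$(\mathbb Ef)^3\le\mathbb E(ff_2f_3)\ \mathbb E(f/f_2)\ \mathbb E(f/f_3)=t_{L_1}(f).$$
This is the classical inequality for three-edge paths [AWM]. It extends to $f\ge0$ by continuity.

Let $f^{*n}$ be the $n$-fold normalised convolution of $f$. By (1),
$$t_{L_n}(f)=t_{L_1}(f^{*n})\ge(\mathbb Ef)^{3n}.$$
For even $n$, both conclusions of the theorem fail.

*Sharpness of (b).* Take $G=\mathbb Z_4$ and $L=(1,1,1,1,2,2,2,2)$. Exactly half of the coefficients are odd, and $4$ is not cancelling. With $\alpha=\mathbb Ef$, equation (1) reads
$$t(f)=\alpha^8+\hat f(2)^4\big(\alpha^4+2\operatorname{Re}(\hat f(1)^4)\big),$$
where $\hat f(2)$ is real. Write $\hat f(1)=x+iy$. Since $f\ge0$, we have $|x|+|y|\le\alpha$. Hence
$$\operatorname{Re}(\hat f(1)^4)=(x^2-y^2)^2-4x^2y^2\ge-\alpha^4/4.$$
So $L$ is fully Sidorenko, and both conclusions fail again. ∎

## 7. Sets and explicit cases

*Proof of Corollary 4.* The groups $G$ and $G^n$ have the same exponent. In the group under consideration, take $f$ from Theorem 3 with $\varepsilon=1$. Let $\pi$ be the probability that a uniformly random solution has two equal coordinates.

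Form a set $A$ by including each element $x$ independently with probability $f(x)$. Then
$$\mathbb E\,t(1_A)\le t(f)+\pi,\qquad \mathbb E\,t(1-1_A)\le t(1-f)+\pi.$$
By Jensen's inequality, the expected $d$th power of the density of $A$ is at least $(\mathbb Ef)^d$. So in both problems it suffices to show that $2\pi<\delta(d,1)$.

For $i\ne j$, consider the homomorphism $x\mapsto x_i-x_j$ from the group of solutions in $G^d$ to $G$.

(a) This homomorphism is nonzero. Otherwise the solution group, which has order $|G|^{d-1}$, would equal $\{x:x_i=x_j\}$. Then $m$ would divide $a_i+a_j$ and all the other coefficients. So $m$ would be cancelling, and the criterion would hold. Hence in $G^n$ we have $\pi\le\binom d22^{-n}$.

(b) The homomorphism is surjective. On each Sylow $p$-subgroup, we can prescribe $x_i$ and $x_j$ and solve for a third variable whose coefficient is prime to $p$. Hence $\pi\le\binom d2/|G|$.

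In both cases, a sufficiently large $N(d)$ works. ∎

The next statement extends the remaining part of Versteegen's theorem, which concerns an odd number of variables. Cases of its converse for $d=3$ appear in [CE].

**Corollary 9.** *Let $d$ be odd. If $\gcd(a_i,m)$ is cancelling for every $i$, then $L$ is fully common. The converse holds if $d=3$, or if more than $2(d-1)/3$ coefficients are coprime to $|G|$.*

*Proof.* As $d$ is odd, the critical moduli for (C) are exactly the non-cancelling $q\mid m$ that divide some coefficient. If there are none, (2) gives $D=Z\ge0$.

Conversely, suppose that $L$ is fully common, so that (C) holds, and let $q$ be critical. If $u>2(d-1)/3$ coefficients are coprime to $|G|$, then Lemma 5(b) gives $\rho(q)\le(d-1-u)/u<\frac12$. If $d=3$, then Lemma 5(c) shows that one coefficient is divisible by $q$ and the other two are coprime to $q$. Lemma 5(b) then gives $\rho(q)=0$. Both cases contradict (C). ∎

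**Example: groups of exponent 4.** Let $n_j$ be the number of coefficients congruent to $j$ modulo $4$, and let $u=n_1+n_3$.

If $u$ is odd, then $\rho(2)=0$. If $u$ is even and $4$ is non-cancelling, then $B_4=\{2\}$ and $\rho(4)=n_2/u$. By Theorem 2, $L$ is fully common exactly when one of the following holds:

1. $u=d$ is odd;
2. $u$ and $n_2$ are even, and either $n_1=n_3$ or $n_2\ge u$;
3. $u$ is even, $n_2$ is odd, and either $n_0=0$ or $n_2\ge u/2$.

In particular, $x+y+2z+2w=0$ is common in $\mathbb Z_4^n$, and it stays common after any number of free variables are added. It is not Sidorenko, since the set of vectors with first coordinate $1$ contains no solution.

Alon asked whether every non-Sidorenko system becomes uncommon when enough free variables are added [SW, Question 4.1]. Over $\mathbb F_p^n$ the answer is yes for single equations [FPZ], and Altman [A1] found a counterexample with two equations. Over $\mathbb Z_4^n$, a single equation is already a counterexample.
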